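# Gaussian Channels Driven by Self-Similar Inputs: Existence of the MMSE Dimension and Sharp Bounds on Its Oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MMSE dimension of a random vector is the high-SNR limit of the signal-to-noise ratio (SNR) times the minimum mean-squared error (MMSE) in Gaussian noise. It exists for discrete inputs, absolutely continuous inputs and their mixtures, but it need not exist for singular ones. We determine the systems of contracting similarities of $\mathbb R^n$ for which every self-similar input has an MMSE dimension: they are exactly the non-lattice systems. No separation condition is imposed. For a lattice system the normalized MMSE approaches a periodic function of the logarithm of the SNR, whose Fourier coefficients are values of a Mellin transform. We bound its maximum and minimum, relative to the information dimension, by constants that are optimal for every lattice system. We also prove that the MMSE dimension fails to exist for almost every choice of weights in a strongly separated lattice system, and for almost every distribution of independent digits in any base $b\ge3$. We close with an application to coherent fading channels.

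## I. Introduction

The MMSE dimension, introduced by Wu and Verdú [2], is the coefficient of $1/snr$ in the high-SNR behavior of the MMSE. Through the I-MMSE relationship [1], it is the derivative counterpart of the information dimension, which is the pre-log of the mutual information. Both quantities enter the analysis of noisy compressed sensing [3], [4], so it matters when they agree.

They agree for mixtures of discrete and absolutely continuous distributions [2]. Singular inputs are harder, because a pre-log only controls an average of the MMSE over many scales. Wu and Verdú proved that, for a scalar input with independent and identically distributed digits in an integer base, $snr\cdot mmse(snr)$ is asymptotically periodic in $\log snr$. For the Cantor distribution they reported an oscillation between approximately $0.62$ and $0.64$ [2, Theorem 16], [3]. Periodicity alone does not decide existence, since the periodic function is constant for equiprobable digits. Recent accounts still rest on this class and this example [5]. To our knowledge, the question of which self-similar inputs have an MMSE dimension has remained open.

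A similar question is classical for the Minkowski content of self-similar sets. Renewal theory, brought to that subject by Lalley [6], gives existence in the non-lattice case under the open set condition [7]. Non-existence in the lattice case, conjectured by Lapidus, is the harder direction. It is known on the line [8] and for special families in higher dimensions (see [9]).

In this paper, we study the information that the channel output carries about the first symbol in the address of the input. This quantity increases with the SNR and is bounded, however the pieces of the input overlap. It drives a renewal equation for the mutual information, and the Mellin transform of its derivative decides whether the MMSE oscillates.

Our contributions are:

- The high-SNR behavior of the MMSE for every self-similar input in $\mathbb R^n$, with arbitrary ratios, rotations and overlaps.
- Optimal bounds on the oscillation for every lattice system. They imply that a system is non-lattice if and only if all its self-similar inputs have an MMSE dimension.
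- Non-existence of the MMSE dimension for almost all weights in strongly separated lattice systems, and for almost all digit distributions in the class of [2] when the base is at least three.

The last result leaves an exceptional null set, which we do not identify. In base two we prove non-existence only for sufficiently skewed digits.

Several ingredients have precedents. The formula for the dimension in Theorem III.1 is that of Feng and Hu [10]; the behavior of the MMSE is what is new there. The limit in Theorem IV.1 is a version of the all-or-nothing behavior of sparse inputs [11]. Combining a degenerate limit with analytic dependence on a parameter is an established way to detect log-periodic oscillations; see [12]. Here we replace analyticity with quasi-analyticity.

Section II fixes the model. Section III states the main results, and Section IV evaluates the relevant Mellin transform for skewed weights. Section V treats fading, and Section VI concludes. The longer proofs are in the appendices.

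### A. Notation

We write $t$ for the SNR and $\mathrm i$ for the imaginary unit. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $\varphi$ is the standard Gaussian density on $\mathbb R^n$, and $D(\cdot\|\cdot)$ is relative entropy. The Mellin transform of $f$ is
$$M[f;1+z]:=\int_0^\infty t^zf(t)\,dt .$$
The letters $c,C$ denote positive constants that may change from line to line.

## II. Model and Definitions

The channel is
$$Y_t=\sqrt t\,X+Z,$$
where $X\in\mathbb R^n$ is bounded and $Z$ is an independent standard Gaussian vector. Put
$$mmse(t):=E\|X-E[X|Y_t]\|^2,\qquad I(t):=I(X;Y_t).$$
The lower and upper MMSE dimensions $\underline{\mathcal D}$ and $\overline{\mathcal D}$ are the limits inferior and superior of $t\,mmse(t)$ as $t\to\infty$. The MMSE dimension exists when they coincide. The information dimension is $\lim_{t\to\infty}2I(t)/\log t$.

We use two known identities, from [1] and [13] respectively:
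$$I'(t)=\tfrac12\,mmse(t),\qquad mmse'(t)=-E\operatorname{tr}\big(\operatorname{Cov}(X|Y_t)^2\big).\tag{II.1}$$
Let $\psi(u):=e^u\,mmse(e^u)$. We have $t\operatorname{Cov}(X|Y_t)=\operatorname{Cov}(Z|Y_t)$, and the trace of this matrix is at most $E[\|Z\|^2|Y_t]$. Hence (II.1) gives
$$0\le\psi\le n,\qquad|\psi'|\le n(n+2).\tag{II.2}$$

A *system* is a family of $m\ge2$ maps
$$S_i(x)=r_iO_ix+v_i,\qquad 0<r_i<1,\quad O_i\text{ orthogonal},$$
with no common fixed point. Its attractor is the nonempty compact set $K=\bigcup_iK_i$, where $K_i:=S_i(K)$ [14]. The system is *strongly separated* if the $K_i$ are disjoint. The *digit system in base $b$* consists of the maps $S_i(x)=(x+i)/b$, $0\le i<b$, on $\mathbb R$.

A *weight vector* $p$ is a probability vector with positive entries. Given independent indices $J_1,J_2,\ldots$ with law $p$, the corresponding *self-similar input* is
$$X:=\lim_{N\to\infty}S_{J_1}\circ\cdots\circ S_{J_N}(x).$$
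Its law is denoted by $\mu$. With $J:=J_1$, we have $X=S_J(X')$, where $X'$ has law $\mu$ and is independent of $J$. For a word $w=w_1\cdots w_N$, we write $S_w:=S_{w_1}\circ\cdots\circ S_{w_N}$ and $p_w:=p_{w_1}\cdots p_{w_N}$.

Put
$$a_i:=2\log(1/r_i),\qquad\chi:=\sum_ip_ia_i .$$
The system is *lattice with span $T>0$* if the $a_i$ generate the group $T\mathbb Z$, and we then write $\tau_k:=2\pi k/T$. Otherwise it is *non-lattice*.

Finally, define
$$G(t):=I(J;Y_t),\qquad\Delta(t):=mmse(t)-\sum_ip_ir_i^2\,mmse(r_i^2t).$$
The function $\Delta$ is the reduction in mean-squared error obtained by revealing $J$ to the receiver.

## III. High-SNR Regime

### A. Arbitrary Systems

The first theorem gives the leading behavior of the MMSE for all self-similar inputs.

**Theorem III.1.** *For every system and every weight vector, the information dimension of $X$ is $d=2I(J;X)/\chi>0$. Moreover:*

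1. *If the system is non-lattice, then $t\,mmse(t)\to d$ as $t\to\infty$.*
2. *If the system is lattice with span $T$, there is a Lipschitz $T$-periodic function $\Phi$ such that*
$$t\,mmse(t)=\Phi(\log t)+o(1),\qquad t\to\infty .$$
*Its Fourier coefficients are*
$$\widehat\Phi_k:=\frac1T\int_0^T\Phi(u)e^{-\mathrm i\tau_ku}\,du=\frac{M[\Delta;1-\mathrm i\tau_k]}{\chi},\qquad k\in\mathbb Z,\tag{III.1}$$
*where the Mellin integrals converge absolutely. In particular, $\widehat\Phi_0=d$.*

*Proof:* See Appendix A.

Part 1 shows that singularity is no obstacle to existence. Given $d\in(0,1)$, choose $r$ with $r^d+r^{\sqrt2d}=1$. Take a strongly separated system on the line with ratios $r,r^{\sqrt2}$ and weights $r^d,r^{\sqrt2d}$. The resulting input is singular and has MMSE dimension $d$.

### B. Lattice Systems: Size of the Oscillation

By (III.1), a lattice input has an MMSE dimension exactly when a Mellin transform vanishes at all the points $1-\mathrm i\tau_k$, $k\ne0$. This can happen, as equiprobable digits show. The next theorem shows that it never happens for all weights, and determines how large the oscillation can be.

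**Theorem III.2.** *For every lattice system with span $T$,*
$$\inf_p\frac{\underline{\mathcal D}}{d}=\frac{T}{e^T-1},\qquad\sup_p\frac{\overline{\mathcal D}}{d}=\frac{T}{1-e^{-T}},$$
*where $p$ ranges over all weight vectors. Both values are approached along a single sequence of weight vectors.*

*Proof:* See Appendix B.

The two constants depend on the system only through its span. For the two maps of the ternary Cantor set they are approximately $0.27$ and $2.47$. The small oscillation reported for equal weights is therefore far from extremal.

**Corollary III.3.** *A system is non-lattice if and only if its self-similar input has an MMSE dimension for every weight vector.*

*Proof:* One direction is Theorem III.1. The other follows from Theorem III.2, because $T/(e^T-1)<1<T/(1-e^{-T})$. ∎

### C. Lattice Systems: Typical Weights

For two broad classes of systems, oscillation occurs for almost all weights.

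**Theorem III.4.** *Consider either*

- *(a) a strongly separated lattice system in $\mathbb R^n$, or*
- *(b) the digit system in a base $b\ge3$.*

*For Lebesgue-almost every weight vector, $\widehat\Phi_k\neq0$ for all $k$. For these weights the MMSE dimension does not exist, and $T$ is the least period of $\Phi$. In case (a) with $m=2$, the MMSE dimension exists for at most finitely many weight vectors.*

*Proof:* See Appendix C.

Thus a strongly separated system has an MMSE dimension either for all weights or for almost none, according to whether it is non-lattice or lattice.

## IV. The Mellin Transform for Skewed Weights

Appendix A shows that $G$ increases from $0$ to $I(J;X)$ and that $G'=\Delta/2$. Let $W$ be a random variable with
$$P(W\le u)=\frac{G(e^u)}{I(J;X)}.$$
It describes the logarithmic SNR at which information about $J$ is acquired. In the lattice case, (III.1) becomes
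$$\widehat\Phi_k=d\,E\,e^{-\mathrm i\tau_kW}.\tag{IV.1}$$
The law of $W$ has an explicit limit when one map carries almost all the weight. Fix an index $i_0$, let $x_0$ be the fixed point of $S_{i_0}$, and put $\delta_i:=\|S_i(x_0)-x_0\|$.

**Theorem IV.1.** *Consider any system. Let $s\to0$ along weight vectors with $p_{i_0}=1-s$ and $p_i/s\to q_i$ for $i\ne i_0$. Assume that $q_i=0$ whenever $\delta_i=0$. Then*
$$W-\log\log(1/s)\ \longrightarrow\ \log(2/\delta_\iota^2)-\mathcal E\qquad\text{in distribution},$$
*where $\iota$ has law $q$ and $\mathcal E$ is an independent standard exponential variable. Consequently, in the lattice case,*
$$\frac{|\widehat\Phi_k|}{d}\longrightarrow\frac{\big|\sum_{i:\,q_i>0}q_i\,\delta_i^{2\mathrm i\tau_k}\big|}{\sqrt{1+\tau_k^2}}.\tag{IV.2}$$

*Proof:* See Appendix D.

For two maps, the numerator in (IV.2) equals one. In particular, an input with independent binary digits has no MMSE dimension when the digits are sufficiently biased.

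## V. Application to Coherent Fading Channels

Suppose that the channel has an independent power gain $\gamma>0$ that is known to the receiver. Following Ramos and Rodrigues [15], who use Mellin transforms to expand this quantity for finite constellations and several continuous inputs, the average MMSE is
$$\overline{mmse}(t):=E[\gamma\,mmse(\gamma t)].$$
One might expect averaging over the gain to remove the oscillation. For Nakagami fading, which includes Rayleigh fading, it does not.

**Corollary V.1.** *Let $X$ be self-similar and let $\gamma$ have a Gamma distribution. Then $t\,\overline{mmse}(t)$ converges as $t\to\infty$ if and only if $X$ has an MMSE dimension.*

*Proof:* We have $t\,\overline{mmse}(t)=E\psi(\log t+\log\gamma)$, and $\psi$ is bounded. In the non-lattice case the limit is $d$. In the lattice case the expression equals $E\Phi(\log t+\log\gamma)+o(1)$, and this periodic function has Fourier coefficients $\widehat\Phi_kE\gamma^{\mathrm i\tau_k}$. For shape $\nu$ and scale $\beta$,
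$$E\gamma^{\mathrm i\tau}=\beta^{\mathrm i\tau}\,\Gamma(\nu+\mathrm i\tau)/\Gamma(\nu)\neq0 .$$
So the averaged function is constant exactly when $\Phi$ is. ∎

## VI. Conclusions

Whether all self-similar inputs of a system have an MMSE dimension depends only on the arithmetic of its contraction ratios. In the lattice case, the span determines the largest possible relative oscillation. Oscillation is also typical under strong separation and for independent digits in bases $b\ge3$. We have not determined the exceptional weights. In particular, our results do not decide whether equiprobable digits are the only nondegenerate exception in an integer base.

## Appendix A: Proof of Theorem III.1

Put $H_*:=I(J;X)$. If $H_*=0$, then every $S_i$ preserves $\mu$, so $\mu$ is a point mass at a common fixed point. This is excluded, so $H_*>0$.

The function $G$ is nondecreasing, because a channel with lower SNR is degraded. Also $G(0)=0$, and $G\le H_*$ by data processing. The pair $(J,Y_t/\sqrt t)$ converges in law to $(J,X)$, so lower semicontinuity of mutual information gives $G(t)\to H_*$.

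Since $J\to X\to Y_t$ is a Markov chain and $Z$ is rotation invariant,
$$I(t)=I(J;Y_t)+I(X;Y_t|J)=G(t)+\sum_ip_iI(r_i^2t).$$
By (II.1), $G'=\Delta/2$. Hence $\Delta\ge0$ and $\int_0^\infty\Delta=2H_*$.

Let $F(u):=I(e^u)$ and $Q(u):=G(e^u)$. Then $F'=\psi/2$ and
$$F(u)=Q(u)+\sum_ip_iF(u-a_i).$$
Let $U$ be the renewal measure of the random walk started at $0$ that takes the step $a_i$ with probability $p_i$. Since $F(-\infty)=0$, iteration gives $F(u)=\int Q(u-v)\,U(dv)$. Therefore, for $\ell>0$,
$$\int_u^{u+\ell}\psi=2\int U\big((u-v,\,u+\ell-v]\big)\,dQ(v).\tag{A.1}$$

We use the renewal theorem [16, Chapter XI] in the following form. The masses $U((x,x+\ell])$ are bounded in $x$. In the non-lattice case they tend to $\ell/\chi$ as $x\to\infty$. In the lattice case, $U(\{jT\})\to T/\chi$ as $j\to\infty$. By (II.2), the translates of $\psi$ are uniformly bounded and equicontinuous.

*Non-lattice case.* By dominated convergence, (A.1) tends to $2\ell H_*/\chi=\ell d$. Every locally uniform limit of translates $\psi(\cdot+u_j)$ with $u_j\to\infty$ therefore equals $d$. Thus $\psi(u)\to d$.

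*Lattice case.* Dominated convergence now gives
$$\lim_{j\to\infty}\int_u^{u+\ell}\psi(v+jT)\,dv=\frac{2T}{\chi}\sum_{l\in\mathbb Z}\big[Q(u+\ell+lT)-Q(u+lT)\big].$$
This determines every locally uniform limit of $\psi(\cdot+jT)$. Hence the whole sequence converges locally uniformly to a Lipschitz $T$-periodic function $\Phi$. The displayed formula says that
$$\Phi/(dT)\ \text{ is the density of }\ W \bmod T.\tag{A.2}$$
Taking Fourier coefficients gives (IV.1), and substituting $t=e^u$ gives (III.1).

In both cases $u^{-1}\int_0^u\psi\to d$, so $2I(t)/\log t\to d$. ∎

## Appendix B: Proof of Theorem III.2

By Theorem III.1, $\underline{\mathcal D}=\min\Phi$ and $\overline{\mathcal D}=\max\Phi$. Since $mmse$ is nonincreasing, so is $e^{-u}\Phi(u)$.

If $\Phi$ is maximal at $u_0$, then $\Phi(u)\ge\overline{\mathcal D}e^{u-u_0}$ on $[u_0-T,u_0]$. If it is minimal at $u_1$, then $\Phi(u)\le\underline{\mathcal D}e^{u-u_1}$ on $[u_1,u_1+T]$. Integrating over these intervals gives
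$$\overline{\mathcal D}\,(1-e^{-T})\le dT\le\underline{\mathcal D}\,(e^T-1).$$

For sharpness, fix $i_0$. Since the maps have no common fixed point, some index $i_1$ has $\delta_{i_1}>0$. Apply Theorem IV.1 with $q_{i_1}=1$. Up to a translation depending on $s$, the variable $W\bmod T$ converges in law to $-\mathcal E\bmod T$, whose density on $(-T,0)$ is $e^u/(1-e^{-T})$.

Apply this convergence to the arcs $(-\eta,0)$ and $(-T,-T+\eta)$, where $0<\eta<T$. By (A.2),
$$\liminf_{s\to0}\frac{\overline{\mathcal D}}{dT}\ge\frac{1-e^{-\eta}}{\eta(1-e^{-T})},\qquad\limsup_{s\to0}\frac{\underline{\mathcal D}}{dT}\le\frac{e^\eta-1}{\eta(e^T-1)}.$$
Letting $\eta\to0$ completes the proof. ∎

## Appendix C: Proof of Theorem III.4

Choose any index $i_0$ in case (a), and choose the digit $i_0=1$ in case (b). In both cases $\delta_i>0$ for all $i\ne i_0$. Fix a probability vector $q$ with positive entries on the indices $i\neq i_0$, and set
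$$p_{i_0}(s):=1-s,\qquad p_i(s):=sq_i\quad(i\ne i_0).$$
Fix $k\ne0$, put $\tau:=\tau_k$, and let $A(s):=\frac12M[\Delta;1-\mathrm i\tau]$ for the weights $p(s)$. We will prove that, on each compact subinterval of $(0,1)$, the function $A$ is smooth and
$$|A^{(l)}(s)|\le C^{l+1}\big(l\log(e+l)\big)^l,\qquad l\ge1.\tag{C.1}$$
Below, $s_0$ lies in such a subinterval, $p:=p(s_0)$, and all constants are uniform in $s_0$.

### A. Complex Weights

Let $r:=\max_ir_i$. Let $z\in\mathbb C^m$ satisfy $\sum_iz_i=1$ and $\|z-p\|_1\le\varepsilon_0$, where $(1+\varepsilon_0)r<1$. For a Lipschitz function $h$ on $K$, define
$$\Lambda_z(h):=\lim_{N\to\infty}\sum_{|w|=N}z_w\,h(S_wx_0).$$
Consecutive sums differ by at most $\|z\|_1^{N+1}r^N\operatorname{diam}(K)\operatorname{Lip}(h)$. The limit therefore exists and is analytic in $z$, and
$$|\Lambda_z(h)-h(x_0)|\le C\operatorname{Lip}(h).\tag{C.2}$$
Moreover,
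$$\Lambda_p(h)=\int h\,d\mu,\qquad\Lambda_z(h)=\sum_{|w|=N}z_w\Lambda_z(h\circ S_w).\tag{C.3}$$
Applying the Schwarz lemma to (C.2) on complex lines through $p$ gives
$$|\Lambda_z(h)-\Lambda_p(h)|\le C\|z-p\|_1\operatorname{Lip}(h).\tag{C.4}$$

**Lemma C.1.** *Suppose that $h>0$ and that $\log h$ is $B$-Lipschitz on $K$. If $\|z-p\|_1\le c/\log(e+B)$, then*
$$\Big|\frac{\Lambda_z(h)}{\Lambda_p(h)}-1\Big|\le C\|z-p\|_1\log(1+B)\le\frac12 .$$

*Proof:* Let $N\ge0$ be the least integer with $r^NB\le1$, so that $N\le C\log(1+B)$. For $|w|=N$, the function $h\circ S_w$ varies on $K$ by a bounded factor. Its Lipschitz constant is thus at most $C\min(1,B)\Lambda_p(h\circ S_w)$. By (C.4),
$$\Lambda_z(h\circ S_w)=\Lambda_p(h\circ S_w)\big(1+O(\min(1,B)\|z-p\|_1)\big).$$
Also $z_w=p_w(1+O(N\|z-p\|_1))$. Substitute both estimates into (C.3), whose terms are positive when $z=p$. ∎

### B. An Integral Representation

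In both cases $X$ determines $J$ almost surely, so $I(J;X)=H(J)$. Let $g(t):=H(J|Y_t)=H(J)-G(t)$. Integrating $A=\int_0^\infty t^{-\mathrm i\tau}dG(t)$ by parts gives
$$A=H(J)+\mathrm i\tau\int_0^1G(t)\,t^{-\mathrm i\tau}\frac{dt}t-\mathrm i\tau\int_1^\infty g(t)\,t^{-\mathrm i\tau}\frac{dt}t.\tag{C.5}$$
The term $H(J)$ is real analytic in $s$.

For fixed $(t,y)$, put $h(x):=\varphi(y-\sqrt t\,x)$. For $z=p(s)$ with $s$ complex, define
$$f_i(s):=z_i\Lambda_z(h\circ S_i),\qquad f(s):=\sum_if_i(s)=\Lambda_z(h).$$
For real $s$, the function $f_i$ is the joint density of $(J,Y_t)$ at $(i,y)$. Hence $G(t)=\int E\,dy$ for $t\le1$ and $g(t)=\int E\,dy$ for $t>1$, where
$$E:=\begin{cases}\sum_if_i\log\dfrac{f_i}{z_if},&t\le1,\\[2mm]\sum_if_i\log\dfrac f{f_i},&t>1.\end{cases}$$

We will find $\sigma=\sigma(t,y)\ge1$ such that $E$ extends analytically to the disc
$$|s-s_0|\le c/\log(e+\sigma)\tag{C.6}$$
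and satisfies there
$$|E|\le C\min(1,\sqrt t)\,e^{-c\sigma}.\tag{C.7}$$
The right side of (C.7) will be integrable with respect to $dy\,dt/t$ for every $c>0$.

### C. The Range $t\le1$

Take $\sigma:=1+\|y\|^2$. The function $\log h$ is $B$-Lipschitz on $K$ with $B\le C\sqrt{t\sigma}$. At $s_0$, we have $|\log(f_i/(p_if))|\le B\operatorname{diam}K$. Apply Lemma C.1 to $h$ and to each $h\circ S_i$. On the disc (C.6), these logarithms extend analytically and are bounded by $CB$, while $|f_i|\le Ce^{-\|y\|^2/4}$. This proves (C.7), and the integrability is immediate.

### D. The Range $t>1$: Real Estimates

Put $\rho_i:=\operatorname{dist}(y,\sqrt tK_i)$, and let $i_*$ minimize $\rho_i$. Define
$$\sigma_i:=1+\log t+\rho_i^2,\qquad\sigma:=\min_{i\ne i_*}\sigma_i .$$

A point of $K_i$ nearest to $y/\sqrt t$ belongs to a set $S_w(K)$ with $w_1=i$, diameter at most $t^{-1/2}$, and $|w|\le C(1+\log t)$. Thus $f_i(s_0)\ge c\,t^{-C}e^{-(\rho_i+1)^2/2}$. Since $f_i(s_0)\le f(s_0)\le1$ and $\sigma_{i_*}\le\sigma$,
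$$|\log f_i(s_0)|\le C\sigma_i,\qquad|\log f(s_0)|\le C\sigma.\tag{C.8}$$
We also claim that
$$f_i(s_0)\le Ce^{-c\sigma_i},\qquad i\ne i_*.\tag{C.9}$$

In case (a), separation gives $\rho_i\ge c\sqrt t$ for $i\ne i_*$. Then (C.9) follows from $f_i(s_0)\le e^{-\rho_i^2/2}$. Moreover,
$$\sigma\ge c(t+\|y\|^2),\tag{C.10}$$
which gives the required integrability.

In case (b), there is an $\alpha>0$ such that every interval of length $t^{-1/2}$ has $\mu$-measure at most $Ct^{-\alpha}$. Therefore
$$f_i(s_0)\le e^{-\rho_i^2/4}\int e^{-(y-\sqrt tx)^2/4}\mu(dx)\le Ct^{-\alpha}e^{-\rho_i^2/4},$$
which proves (C.9). For $i\ne i_*$, the number $\rho_i$ is at least the distance from $y$ to $\sqrt t\,\{1/b,\ldots,(b-1)/b\}$. Hence $\int e^{-c\sigma}dy\le Ct^{-c}$, and integrability follows again.

### E. The Range $t>1$: Complex Estimates

We show that each $V\in\{f,f_i\}$ has no zeros on the disc (C.6), and that
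$$\big|\log\big(V(s)/V(s_0)\big)\big|\le1+C\sigma|s-s_0|.\tag{C.11}$$

In case (a), $\log h$ has Lipschitz constant at most $C(t+\|y\|^2)$. Thus (C.11) follows from (C.10) and Lemma C.1.

In case (b), let $K'=[0,1]$ if $V=f$, and let $K'=K_i$ if $V=f_i$. Let $x_*$ be the point of the interval $K'$ nearest to $y/\sqrt t$, and put $\rho:=|y-\sqrt t\,x_*|$. Let $N\ge1$ be the least integer with $b^N\ge\sqrt t(1+\rho)$. Since $\rho\le\rho_{i_*}+\sqrt t$, we have $N\le C\sigma$.

By (C.3), $V(s)$ is the sum of $z_w\Lambda_z(h\circ S_w)$ over the words of length $N$ with $S_w[0,1]\subset K'$. Choose one such word $w_*$ whose interval contains $x_*$. Read the words as base-$b$ integers, and put $j=j(w):=|w-w_*|$.

For $x\in K'$ and $\xi:=\sqrt t\,|x-x_*|$,
$$h(x)/h(x_*)=e^{-\rho\xi-\xi^2/2}\le e^{1/2-(1+\rho)\xi}.$$
By the choice of $N$, it follows that
$$\sup_{[0,1]}h\circ S_w\le Ce^{-j/b}h(x_*),\qquad\operatorname{Lip}(\log h\circ S_w)\le j+2.\tag{C.12}$$
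In particular, $\Lambda_p(h\circ S_{w_*})\ge e^{-2}h(x_*)$. For $s$ near $s_0$, we also have $p_{\min}/2\le|z_i|\le1$ for all $i$.

*Far words.* By (C.2) and (C.12), the terms with $j>C_1N$ have total modulus at most $Ce^{-C_1N/(2b)}h(x_*)$. Fix $C_1$ so large that, for all $N\geq 1$, this is at most
$$\tfrac1{20}\,|z_{w_*}|\,\Lambda_p(h\circ S_{w_*}).$$
This bound holds both at $s$ and at $s_0$.

*Near words.* Let $\kappa(w)$ count the occurrences of the digit $1$ in $w$. Adding one to an integer turns a final run of digits $b-1$ into zeros and increments one further digit. Since $b\ge3$, this changes $\kappa$ by at most one. After deleting their last $\lceil\log_b(j+1)\rceil$ digits, $w$ and $w_*$ are equal or consecutive. Consequently,
$$|\kappa(w)-\kappa(w_*)|\le C\log(2+j).$$
On the line $z=p(s)$,
$$\frac{z_w}{p_w}=\Big(\frac{1-s}{1-s_0}\Big)^{\kappa(w)}\Big(\frac s{s_0}\Big)^{N-\kappa(w)}.$$
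Put $\omega:=z_{w_*}/p_{w_*}$. For $j\le C_1N$, the last two displays, (C.12) and Lemma C.1 give
$$z_w\Lambda_z(h\circ S_w)=\omega\,p_w\Lambda_p(h\circ S_w)(1+\epsilon_w),\qquad|\epsilon_w|\le\tfrac1{10},$$
provided that $|s-s_0|\le c/\log(e+N)$.

Adding the near and far terms gives $|V(s)/(\omega V(s_0))-1|\le1/2$. Since $|\log\omega|\le CN|s-s_0|$ and $N\le C\sigma$, this proves (C.11).

### F. The Range $t>1$: Proof of (C.7)

Shrink the constant in (C.6) so that the right side of (C.11) is at most $1+\theta\sigma$. Here $\theta>0$ is less than one quarter of the constant $c$ in (C.9).

For $i\ne i_*$, we have $\sigma_i\ge\sigma$. By (C.8), (C.9) and (C.11),
$$|f_i\log(f/f_i)|\le C\sigma_ie^{\theta\sigma-c\sigma_i}\le Ce^{-c\sigma/2}.$$

For the remaining term, let $\lambda:=\log(f/f_{i_*})$. This function is analytic on the disc and real at $s_0$. It satisfies $|\lambda|\le C\sigma$ and
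$$|e^\lambda-1|\le\eta:=Ce^{2\theta\sigma}\sum_{i\ne i_*}\frac{f_i(s_0)}{f_{i_*}(s_0)}.$$
If $\eta\le1/2$, then $\lambda$ is the principal logarithm throughout the disc, so $|\lambda|\le2\eta$. Otherwise $|\lambda|\le2C\sigma\eta$. In either event,
$$|f_{i_*}\lambda|\le C\sigma e^{3\theta\sigma-c\sigma}.$$
This proves (C.7).

### G. Quasi-Analyticity and Conclusion

Cauchy's estimate on (C.6) bounds the $l$-th derivative of $E$ at $s_0$ by
$$C^{l+1}\,l!\,\log^l(e+\sigma)\,\min(1,\sqrt t)\,e^{-c\sigma}.$$
For $l\ge1$, we have $\log(e+\sigma)\le(1+\sigma/l)\log(e+l)$. Also $(1+\sigma/l)^l\le\epsilon^{-l}e^{\epsilon\sigma}$ for $0<\epsilon\le1$. Hence
$$\log^l(e+\sigma)\,e^{-c\sigma/2}\le\big(C\log(e+l)\big)^l .$$
We may therefore differentiate under the integrals in (C.5), and (C.1) follows.

The Denjoy–Carleman theorem [17, Theorem 1.3.8] applies because $\sum_l(l\log(e+l))^{-1}=\infty$. It states that a function satisfying (C.1) locally on an interval is identically zero if it vanishes to infinite order at one point. By Rolle's theorem, an accumulation point of zeros is a zero of infinite order. Thus $A$ either vanishes identically or has only isolated zeros in $(0,1)$.

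By (IV.2), the first alternative is impossible when $\sum_{i\ne i_0}q_i\delta_i^{2\mathrm i\tau_k}\ne0$. This linear form is nonzero at the vertices of the simplex of vectors $q$, so it is nonzero for almost every $q$.

The map $(s,q)\mapsto p(s)$ is a diffeomorphism onto the set of weight vectors. The coefficient $\widehat\Phi_k$ is a Borel function of the weights, by (C.5) and the joint continuity of $G$ in $(p,t)$. Fubini's theorem now shows that $\widehat\Phi_k\ne0$ for almost every $p$. A countable union over $k$ proves the first assertion. When $\widehat\Phi_1\ne0$, the function $\Phi$ is nonconstant and has least period $T$.

Finally, consider case (a) with $m=2$. Applying (IV.2) with each choice of $i_0$ shows that $\widehat\Phi_1$ has no zeros near $s=0$ or $s=1$. Its isolated zeros lie in a compact subinterval, so there are finitely many. ∎

## Appendix D: Proof of Theorem IV.1

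Put $L:=\log(1/s)$, fix $v>0$, and take $t=vL$. We first prove that
$$\frac{G(vL)}{sL}\longrightarrow\sum_{i\ne i_0}q_i\min\Big(1,\frac{v\delta_i^2}2\Big).\tag{D.1}$$
Let $P_i$ be the law of $Y_t$ given $J=i$, and let $P:=\sum_ip_iP_i$. Then
$$G(t)=\sum_ip_iD(P_i\|P).$$
If the first $N$ symbols of the address all equal $i_0$, then $\|X-x_0\|\le r_{i_0}^N\operatorname{diam}K$. Hence, for every $\eta>0$,
$$\Pr(\|X-x_0\|>\eta)\le C_\eta s.\tag{D.2}$$
In particular, $X'\to x_0$ in probability, and $X'$ is uniformly bounded.

*Upper bound.* Since $P\ge p_jP_j$ for each $j$,
$$D(P_i\|P)\le\min\Big(\log\frac1{p_i},\ D(P_i\|P_{i_0})+\log\frac1{1-s}\Big).$$
The term $i=i_0$ contributes $O(s)$ to $G(t)$. Each term with $q_i=0$ contributes $o(sL)$. For $q_i>0$, we have $\log(1/p_i)=L+O(1)$, and joint convexity of relative entropy gives
$$D(P_i\|P_{i_0})\le\frac t2\,E\|S_i(X')-S_{i_0}(X')\|^2=\frac{vL}2\big(\delta_i^2+o(1)\big).$$
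This proves the upper bound in (D.1).

*Lower bound.* Fix $i$ with $q_i>0$, and let $0<\eta<\delta_i/2$. Define
$$e_i:=\frac{S_i(x_0)-x_0}{\delta_i},\qquad\mathcal A:=\big\{y:\langle y-\sqrt t\,x_0,e_i\rangle\ge\sqrt t\,(\delta_i-\eta)\big\}.$$
Then $P_i(\mathcal A)\to1$. By (D.2) and the Gaussian tail bound,
$$P(\mathcal A)\le C_\eta s+e^{-t(\delta_i-2\eta)^2/2}.$$
Data processing gives $D(P_i\|P)\ge P_i(\mathcal A)\log(1/P(\mathcal A))-\log2$. Therefore
$$\liminf_{s\to0}\frac{D(P_i\|P)}L\ge\min\Big(1,\frac{v(\delta_i-2\eta)^2}2\Big).$$
Letting $\eta\to0$ and summing over $i$ proves (D.1).

For large $v$, the right side of (D.1) equals one. Since
$$G(vL)\le I(J;X)\le H(J)=(1+o(1))\,sL,$$
we obtain $I(J;X)/(sL)\to1$. Thus, for every real $u$,
$$\Pr(W-\log L\le u)\longrightarrow\sum_{i\ne i_0}q_i\min\big(1,e^u\delta_i^2/2\big).$$
This is the distribution function of $\log(2/\delta_\iota^2)-\mathcal E$. Convergence of characteristic functions, together with (IV.1) and $Ee^{\mathrm i\tau\mathcal E}=1/(1-\mathrm i\tau)$, gives (IV.2). ∎
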